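# A short proof of the resonance gap for star-shaped obstacles in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintz and Zworski proved that the Dirichlet resonances of a star-shaped obstacle in hyperbolic space satisfy $\operatorname{Im}\lambda\le-\frac12$. We prove this, in all dimensions, by one application of the Euclidean divergence theorem in the Klein ball. The proof uses no evolution equation and no microlocal analysis, and it gives an explicit resolvent bound. In odd dimensions the same identity and the Schwarz lemma give $\operatorname{Im}\lambda\le-\frac12\coth\frac\rho2$ when the obstacle lies within distance $\rho$ of its star centre. This implies the bound $|\operatorname{Im}\lambda|\ge1/\rho$ that Hintz and Zworski expected.

## 1. Results and previous work

Let $\mathbb H^n_\kappa$, with $n\ge2$ and $\kappa>0$, be hyperbolic space of curvature $-\kappa^2$, and let $\Delta_{\mathbb H}$ be its Laplacian. Let $\mathcal O$ be a bounded open set with smooth boundary. It is *star-shaped* about $o\in\mathcal O$ if every geodesic segment from $o$ to a point of $\partial\mathcal O$ lies in $\overline{\mathcal O}$. Put
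$$
\Omega=\mathbb H^n_\kappa\setminus\overline{\mathcal O},\qquad m=\tfrac{n-1}2,\qquad P=-\Delta_{\mathbb H}-m^2\kappa^2 .
$$
The Dirichlet realization of $P$ on $\Omega$ is nonnegative. Its resolvent $R(\lambda)=(P-\lambda^2)^{-1}$ continues meromorphically from $\operatorname{Im}\lambda>0$ to $\mathbb C$, as a family of maps $L^2_{\rm comp}(\overline\Omega)\to H^2_{\rm loc}(\overline\Omega)$. This is the standard consequence of the explicit free resolvent and the analytic Fredholm theorem; see [B, §2]. *Resonances* are the poles of $R(\lambda)$.

The main theorem of Hintz and Zworski is the following.

**Theorem A** ([HZ1, Theorem 1]). *If $\mathcal O$ is star-shaped, then every resonance satisfies $\operatorname{Im}\lambda\le-\kappa/2$.*

### Previous proofs

I know of two proofs, both in [HZ1].

- The proof in [HZ1, §6] covers all $n\ge2$. It starts from Vasy's microlocal description of resonant states [V]. It lifts a resonant state to de Sitter space and passes conformally to Minkowski space. It then extends the Cauchy data, solves a mixed problem outside a moving obstacle, and converts an energy estimate into a decay rate.
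- The proof in [HZ1, §4] uses Morawetz's vector field method. It needs $n\ge3$ and a boundary nowhere flat to infinite order. It also relies on non-trapping, Melrose–Sjöstrand propagation of singularities, and resonance expansions.

For odd $n$, under the same non-flatness assumption, [HZ1, Theorem 2] gives $|\operatorname{Im}\lambda|\ge\mu/\rho$ for obstacles in a ball of radius $\rho$. The constant obtained there, for a ball centred at $o$, is $\mu\approx0.0482$. The authors expect $\mu=1$, as in Ralston's Euclidean theorem [R].

### What is new

Section 2 proves Theorem A in full by a stationary argument. Beyond the definition of resonances and elliptic regularity, it uses only the classical Green function of $\mathbb H^n$ and the divergence theorem. None of the steps listed above is needed. It also gives the explicit resolvent estimate (9).

Section 3 is not needed for Theorem A. It uses the same identity to prove a stronger result in odd dimensions.

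**Theorem B.** *Let $n\ge3$ be odd. Suppose that $\mathcal O$ is star-shaped about $o$ and contained in the ball of radius $\rho$ about $o$. Then every resonance satisfies*
$$
-\operatorname{Im}\lambda\ \ge\ \frac\kappa2\coth\frac{\kappa\rho}2\ >\ \max\Big(\frac\kappa2,\frac1\rho\Big).
$$

Thus $\mu=1$ for balls centred at $o$, with no non-flatness assumption. For a ball with arbitrary centre, doubling the radius gives $\mu=\frac12$. No constant larger than $1$ is possible: by the formulas in [HZ1, §2], the ball of radius $\rho$ in $\mathbb H^3_\kappa$ has the resonance $-i\kappa\coth\kappa\rho$, and $\kappa\rho\coth\kappa\rho\to1$ as $\rho\to0$.

The separate result of [HZ1] on the limit $\kappa\to0$ for arbitrary obstacles is not considered here.

### Credit

Identity (6) below is of Rellich–Morawetz type. Morawetz applied multipliers directly to Euclidean resonant states in [M]; see also [HZ2]. One can read (6) as the flat energy identity for the homogeneous function $\tau^{-s}v(x/\tau)$, so its positivity has the same origin as that in [HZ1, §6]. Without an obstacle, such computations are familiar from wave equations in similarity coordinates [DS, O].

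Theorem B follows Ralston's idea of combining analyticity and monotonicity of the scattering matrix, as suggested in [HZ1]. The new step there is an inequality on the line $\operatorname{Im}\lambda=\kappa/2$.

## 2. Proof of Theorem A

By scaling, we take $\kappa=1$ from now on.

### 2.1. The Klein model

Identify $\mathbb H^n$ with the unit ball $B\subset\mathbb R^n$ in the Klein model, with $o=0$, and let $S=\partial B$. The symbols $\nabla$, $\Delta$ and $\operatorname{div}$ are Euclidean. With
$$
q=1-|x|^2,\qquad D=x\cdot\nabla,
$$
the hyperbolic distance, volume and Laplacian are given by
$$
\cosh d(x,y)=\frac{1-x\cdot y}{\sqrt{q(x)q(y)}},\qquad dV=q^{-m-1}dx,\qquad \Delta_{\mathbb H}=q\,(\Delta-D^2-D).
$$
Geodesics are straight segments. Hence the Euclidean unit normal $\nu$ pointing out of $\mathcal O$ satisfies
$$
0\le x\cdot\nu<1\quad\text{on }\partial\mathcal O. \tag{1}
$$

Put $s=m-i\lambda$, so that $P-\lambda^2=-\Delta_{\mathbb H}-s(2m-s)$. The product rule gives
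$$
q^{-s/2}\Delta_{\mathbb H}(q^{s/2}v)=\Delta_{\mathbb H}v-2sq\,Dv-s\big(2m-s+(s+1)q\big)v .
$$
Therefore
$$
(P-\lambda^2)(q^{s/2}v)=q^{s/2+1}L_sv,\qquad L_s:=(D+s+1)(D+s)-\Delta. \tag{2}
$$

The resolvent $R_0(\lambda)$ without an obstacle has the following classical kernel with respect to $dV$ ([GZ]; see also [BW, §2]):
$$
\frac{c(s)}{(\cosh d)^{s}}\;{}_2F_1\Big(\frac s2,\frac{s+1}2;\,s-m+1;\,\frac1{\cosh^2d}\Big),\qquad
c(s)=\frac{2^{-s-1}\pi^{-m}\,\Gamma(s)}{\Gamma(s-m+1)}. \tag{3}
$$
The family $R_0(\lambda)$ is holomorphic for $\operatorname{Im}\lambda>-\frac12$, and it is entire if $n$ is odd.

### 2.2. Smoothness up to the sphere

**Lemma 1.** *Let $\operatorname{Im}\lambda>-\frac12$.*

*(a) If $f\in C_c^\infty(B)$, then $q^{-s/2}R_0(\lambda)f$ is smooth on $B\cup S$.*

*(b) If $h\in C_c^\infty(\Omega)$ and $\lambda$ is not a resonance, then $v=q^{-s/2}R(\lambda)h$ is smooth on $\Omega\cup\partial\mathcal O\cup S$. It satisfies $L_sv=q^{-s/2-1}h$ and $v|_{\partial\mathcal O}=0$.*

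*Proof.* (a) Smoothness in $B$ is elliptic regularity. The kernel (3) multiplied by $q(x)^{-s/2}$ equals
$$
c(s)\,\frac{q(y)^{s/2}}{(1-x\cdot y)^{s}}\;{}_2F_1\Big(\frac s2,\frac{s+1}2;\,s-m+1;\,\frac{q(x)q(y)}{(1-x\cdot y)^2}\Big). \tag{4}
$$
This is smooth for $x$ in a neighbourhood of $S$ in $\mathbb R^n$ and $y$ near $\operatorname{supp}f$.

(b) Fix a real function $\chi\in C^\infty(B)$ that vanishes near $\overline{\mathcal O}$ and equals $1$ near $S$. For $\operatorname{Im}\lambda>0$, the function $u=R(\lambda)h$ satisfies
$$
(P-\lambda^2)u=h,\qquad u|_{\partial\mathcal O}=0,\qquad \chi u=R_0(\lambda)\big(\chi h-[\Delta_{\mathbb H},\chi]u\big). \tag{5}
$$
The last identity holds because $\chi u\in H^2(\mathbb H^n)$. All three identities persist under meromorphic continuation. By elliptic regularity, $u$ is smooth up to $\partial\mathcal O$. Part (a) and the last identity give smoothness of $v$ up to $S$. The equation for $v$ follows from (2). ∎

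### 2.3. The identity

**Lemma 2.** *For $s\in\mathbb C$ and a smooth function $v$, put*
$$
w=(D+s)v,\qquad Q=|\nabla v|^2+|w|^2,\qquad J=Q\,x-2\operatorname{Re}(\bar w\,\nabla v).
$$
*Then*
$$
2\operatorname{Re}(\bar w\,L_sv)=(2\operatorname{Re}s+2-n)\,Q+\operatorname{div}J, \tag{6}
$$
$$
x\cdot J=|\nabla v-wx|^2-q\,|\nabla v|^2. \tag{7}
$$
*If $v=0$ on $\partial\mathcal O$, then on $\partial\mathcal O$*
$$
\nu\cdot J=-(x\cdot\nu)\big(1-(x\cdot\nu)^2\big)\,|\partial_\nu v|^2\le0. \tag{8}
$$

*Proof.* We have
$$
\nabla w=(D+s+1)\nabla v,\qquad \Delta v=(D+s+1)w-L_sv .
$$
Every function $\phi$ satisfies $2\operatorname{Re}\big(\bar\phi\,(D+s+1)\phi\big)=(D+2\operatorname{Re}s+2)|\phi|^2$. Applying this to $w$ and to the components of $\nabla v$ gives
$$
2\operatorname{Re}\operatorname{div}(\bar w\nabla v)=(D+2\operatorname{Re}s+2)Q-2\operatorname{Re}(\bar wL_sv).
$$
Subtracting this from $\operatorname{div}(Qx)=(D+n)Q$ gives (6).

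Expanding the square gives (7). For (8), substitute $\nabla v=(\partial_\nu v)\nu$ and $w=(x\cdot\nu)\partial_\nu v$, and use (1). ∎

### 2.4. Conclusion

Take $\lambda$, $h$ and $v$ as in Lemma 1(b), and integrate (6) over $\Omega$ with respect to $dx$. The flux of $J$ out of $\Omega$ is
$$
\int_S x\cdot J-\int_{\partial\mathcal O}\nu\cdot J .
$$
It is nonnegative by (7) and (8), because $q=0$ on $S$. Since $2\operatorname{Re}s+2-n=1+2\operatorname{Im}\lambda$, we obtain, with norms in $L^2(\Omega,dx)$,
$$
(1+2\operatorname{Im}\lambda)\big(\|\nabla v\|^2+\|w\|^2\big)\le2\,\|w\|\,\|q^{-s/2-1}h\| .
$$
Also $|s|\,|v|\le|w|+|\nabla v|$. Hence
$$
\frac{|s|}{\sqrt2}\,\|v\|\ \le\ \big(\|\nabla v\|^2+\|w\|^2\big)^{1/2}\ \le\ \frac{\|q^{-s/2-1}h\|}{\operatorname{Im}\lambda+\frac12}. \tag{9}
$$

In the half-plane $\operatorname{Im}\lambda>-\frac12$ we have $\operatorname{Re}s>0$, so $s\neq0$. By (9), the meromorphic function $R(\lambda)h=q^{s/2}v$ is bounded in $L^2_{\rm loc}$ near each point of this half-plane, so it has no pole there. Since $C_c^\infty(\Omega)$ is dense in $L^2_{\rm comp}$, neither does $R(\lambda)$. This proves Theorem A. ∎

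## 3. Proof of Theorem B

Now $m$ is a positive integer. The bound is continuous in $\rho$, so we may enlarge $\rho$ slightly. We can then choose $\chi$ with $1-\chi$ supported in the open hyperbolic ball $K$ of radius $\rho$ about $0$. Inner products are linear in the first slot. They are taken with respect to $dV$ on $B$ and surface measure on $S$.

### 3.1. Scattering solutions

Put $\sigma=m+i\lambda$. For $x\in B$ and $\omega\in S$, let $p(x,\omega)=q(x)^{1/2}/(1-x\cdot\omega)$, and define
$$
E_\lambda a(x)=\int_Sp(x,\omega)^\sigma a(\omega)\,d\omega,\qquad T_\lambda f(\omega)=\int_Bp(x,\omega)^sf(x)\,dV(x).
$$
Replacing $\lambda$ by $-\lambda$ shows that (2) holds with $\sigma$ in place of $s$. From
$$
(D+\sigma)(1-x\cdot\omega)^{-\sigma}=\sigma(1-x\cdot\omega)^{-\sigma-1} \tag{10}
$$
we get $L_\sigma(1-x\cdot\omega)^{-\sigma}=0$. Hence $(P-\lambda^2)E_\lambda a=0$.

We use one more classical formula for the free resolvent (see [BC, §3.1]):
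$$
R_0(\lambda)-R_0(-\lambda)=\beta(\lambda)E_\lambda T_\lambda,\qquad
\beta(\lambda)=2i\lambda\,c(s)c(\sigma)=\frac{i\lambda}{2(2\pi)^{2m}}\prod_{j=1}^{m-1}(\lambda^2+j^2). \tag{11}
$$
The factor $\beta$ is a polynomial because $n$ is odd.

For fixed $a\in L^2(S)$, set
$$
u_\lambda=\chi E_\lambda a+R(\lambda)[\Delta_{\mathbb H},\chi]E_\lambda a,\qquad
f_\lambda=-[\Delta_{\mathbb H},\chi]u_\lambda,\qquad
b_\lambda=a+\beta(\lambda)T_\lambda f_\lambda .
$$
The map $a\mapsto b_\lambda$ is the relative scattering matrix. We prove below everything we need about it.

By Theorem A, these three functions of $\lambda$ are holomorphic for $\operatorname{Im}\lambda>-\frac12$. The function $u_\lambda$ solves
$$
(P-\lambda^2)u=0\ \text{ in }\Omega,\qquad u|_{\partial\mathcal O}=0, \tag{12}
$$
and $f_\lambda=(P-\lambda^2)(\chi u_\lambda)$.

For $\operatorname{Im}\lambda>0$, the operator $P-\lambda^2$ is invertible. So $u_\lambda$ is the only solution of (12) for which $u-E_\lambda a$ lies in the hyperbolic Sobolev space $H^2(\Omega)$. As in (5), we have
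$$
\chi u_\lambda=E_\lambda a+R_0(\lambda)f_\lambda, \tag{13}
$$
first for $\operatorname{Im}\lambda>0$ and then by continuation.

Writing $t=T_\lambda f_\lambda$, we also have
$$
\|b_\lambda\|^2-\|a\|^2=2\operatorname{Re}\big(\beta\langle t,a\rangle\big)+|\beta|^2\|t\|^2. \tag{14}
$$

### 3.2. An upper and a lower bound

**Lemma 3.** *If $\operatorname{Im}\lambda\ge0$, then $\|e^{2i\rho\lambda}b_\lambda\|\le\|a\|$.*

*Proof.* First let $\lambda$ be real. Green's formula expresses $\operatorname{Im}\langle\chi u_\lambda,f_\lambda\rangle$ as a boundary integral over a large sphere, on which $\chi u_\lambda=u_\lambda$. That integral vanishes, by Green's formula for the solution $u_\lambda$ of (12).

For real $\lambda$, the formal adjoints of $E_\lambda$ and $R_0(\lambda)$ are $T_\lambda$ and $R_0(-\lambda)$. So (13) and (11) give
$$
0=2i\operatorname{Im}\langle\chi u_\lambda,f_\lambda\rangle=\langle a,t\rangle-\langle t,a\rangle+\beta\|t\|^2 .
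$$
Multiplying by $\bar\beta=-\beta$ and using (14), we find $\|b_\lambda\|=\|a\|$.

Next we bound the growth in $\operatorname{Im}\lambda\ge0$. On $K\times S$ we have $e^{-\rho}\le p\le e^\rho$. Therefore
$$
\|[\Delta_{\mathbb H},\chi]E_\lambda a\|\le C(1+|\lambda|)e^{\rho\operatorname{Im}\lambda}\|a\|,\qquad
\|T_\lambda f_\lambda\|\le Ce^{\rho\operatorname{Im}\lambda}\|f_\lambda\| .
$$
The same bound as the first holds for the $H^1(K)$ norm of $\chi E_\lambda a$.

The norm of $R(\lambda):L^2(K\cap\Omega)\to H^1(K\cap\Omega)$ is at most $C(1+|\lambda|)$. For $0\le\operatorname{Im}\lambda\le1$ this follows from (9). For $\operatorname{Im}\lambda\ge1$, the spectral theorem gives $\|R(\lambda)\|_{L^2\to L^2}\le1$, and $u=R(\lambda)h$ satisfies
$$
\|\nabla_{\mathbb H}u\|^2=\langle h,u\rangle+(m^2+\lambda^2)\|u\|^2 .
$$

Thus $e^{2i\rho\lambda}b_\lambda$ is holomorphic and polynomially bounded in $\operatorname{Im}\lambda\ge0$, and it has norm $\|a\|$ on $\mathbb R$. The Phragmén–Lindelöf principle gives the claim. ∎

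**Lemma 4.** *If $\operatorname{Im}\lambda=\frac12$, then $\|b_\lambda\|\ge\|a\|$.*

*Proof.* On this line $\bar\sigma=s-1$ and $2\operatorname{Re}\sigma+2-n=0$. We apply Lemma 2 with $\sigma$ in place of $s$, so the term containing $Q$ in (6) vanishes.

By (13), $v:=q^{-\sigma/2}\chi u_\lambda=v_0+v_1$, where
$$
v_0=\int_S(1-x\cdot\omega)^{-\sigma}a(\omega)\,d\omega,\qquad v_1=q^{-i\lambda}\psi,\qquad \psi=q^{-s/2}R_0(\lambda)f_\lambda .
$$
Here $L_\sigma v=L_\sigma v_1=q^{-\sigma/2-1}f_\lambda$ has compact support in $B$. Let $\Phi(v)$ and $\Phi(v_1)$ be the outward fluxes of the corresponding fields $J$ through the sphere $|x|=r$. By (6), they do not depend on $r$ when $r$ is close to $1$.

*The sign of $\Phi(v)$.* Near $S$, the function $v$ equals $q^{-\sigma/2}u_\lambda$. The field $J$ of the latter function is divergence free in $\Omega$ and satisfies (8). Hence $\Phi(v)\le0$.

*The difference of the fluxes.* Integrate (6) over $|x|<r$ for $v$ and for $v_1$, and subtract. Using (10), $\bar\sigma+1=s$ and $q^{-\sigma/2-1}dx=q^{s/2}dV$, we get
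$$
\Phi(v)-\Phi(v_1)=2\operatorname{Re}\int_B\overline{(D+\sigma)v_0}\;q^{-\sigma/2-1}f_\lambda\,dx=2\operatorname{Re}\big(\bar\sigma\langle t,a\rangle\big).
$$

*The value of $\Phi(v_1)$.* By Lemma 1(a), $\psi$ is smooth up to $S$, and (4) shows that $\psi|_S=c(s)\,t$. Since $|q^{-i\lambda}|=q^{1/2}$,
$$
\nabla v_1=2i\lambda\,q^{-i\lambda-1}\psi\,x+O(q^{1/2}),\qquad \nabla v_1-x\,(D+\sigma)v_1=O(q^{1/2}).
$$
Letting $r\to1$ in (7) gives $\Phi(v_1)=-4|\lambda\,c(s)|^2\|t\|^2$.

Finally, the relation $\Gamma(z+1)=z\Gamma(z)$ gives
$$
-2i\lambda\,c(s)=(s-1)\,c(s-1)=\bar\sigma\,\overline{c(\sigma)} .
$$
So $\beta=-\bar\sigma|c(\sigma)|^2$. By (11), we also have $|\beta|^2=4|\lambda\,c(s)|^2|c(\sigma)|^2$. Substituting both into (14) gives
$$
\|b_\lambda\|^2-\|a\|^2=-|c(\sigma)|^2\,\Phi(v)\ge0. \qquad∎
$$

### 3.3. Conclusion

Let $\lambda_0$ be a resonance. Put $\lambda_1=-\lambda_0$ and $\gamma=\operatorname{Im}\lambda_1$. By Theorem A, $\gamma\ge\frac12$.

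Choose $h\in C_c^\infty(\Omega)$ such that $R(\lambda)h$ has a pole at $\lambda_0$, and let $u\ne0$ be the leading Laurent coefficient. Since $R_0$ is entire, (5) shows that $u$ solves (12) with $\lambda^2=\lambda_0^2=\lambda_1^2$, and that
$$
\chi u=R_0(-\lambda_1)f,\qquad f=-[\Delta_{\mathbb H},\chi]u .
$$

Take $a=-\beta(\lambda_1)T_{\lambda_1}f$. By (11),
$$
\chi u=E_{\lambda_1}a+R_0(\lambda_1)f .
$$
The last term lies in $H^2(\mathbb H^n)$, so $u=u_{\lambda_1}$ by the uniqueness in §3.1. It follows that $a\ne0$, that $f=f_{\lambda_1}$, and that $b_{\lambda_1}=0$.

By Lemma 3 and the Schwarz lemma for the half-plane, applied to $\langle e^{2i\rho\lambda}b_\lambda,\varphi\rangle$ for each unit vector $\varphi\in L^2(S)$,
$$
\|e^{2i\rho\lambda}b_\lambda\|\le\left|\frac{\lambda-\lambda_1}{\lambda-\bar\lambda_1}\right|\,\|a\|\qquad(\operatorname{Im}\lambda>0).
$$
At $\lambda=\operatorname{Re}\lambda_1+\frac i2$, Lemma 4 gives
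$$
e^{-\rho}\le\frac{\gamma-\frac12}{\gamma+\frac12},\qquad\text{that is,}\qquad\gamma\ge\frac12\coth\frac\rho2 .
$$
Since $\coth z>\max(1,1/z)$ for $z>0$, this proves Theorem B. ∎
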